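\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}

\newtheorem{Th}{Theorem}[section]
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[Th]{Remark}

\title[Traces of symmetric powers]{Fluctuations for traces of symmetric powers of Haar unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

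\begin{document}

\begin{abstract}
Let $\bU$ be an $N\times N$ Haar unitary matrix and let $h_k$ be the trace of its $k$-th symmetric power, which is the matrix model for character sums twisted by the M\"obius function. Although $h_k$ has unit variance, Verreault and Xu \cite{VX} recently proved that it tends to zero as $m=\min(N,k)\to\infty$, in line with Harper's \emph{beyond square-root conjecture}. We determine its limit law, with no assumption on $k/N$: the variable $(\pi\log m)^{1/4}h_k$ converges to a complex Gaussian variable divided by the square root of an independent exponential one. The random variance is identified with the rescaled negative second discrete moment of the derivative of the characteristic polynomial, whose limit law is obtained at the same time. We deduce exact asymptotics for the low moments, such as $\E|h_k|\sim\frac12\pi^{3/4}(\log m)^{-1/4}$, and a limit law for twisted M\"obius sums over large finite fields.
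\end{abstract}

\maketitle

\section{Introduction}

The theorem of Diaconis and Shahshahani \cite{DS} says that for an $N\times N$ Haar unitary matrix $\bU$, the variables $\Tr\bU^l/\sqrt l$, $l\ge1$, converge jointly as $N\to\infty$ to independent standard complex Gaussian variables $\mathcal N_l$. Set $\Lambda(z):=\det(\bI-z\bU)$. It follows that the power series
\[
\frac1{\Lambda(z)}=\exp\sum_{l\ge1}\frac{\Tr\bU^l}{l}z^l=\sum_{k\ge0}h_kz^k,\qquad h_k=\Tr\Sym^k\bU,
\]
converges in distribution, coefficient by coefficient, to
\begin{equation}\label{eq:HMC}
\exp\sum_{l\ge1}\frac{\mathcal N_l}{\sqrt l}z^l=:\sum_{k\ge0}c_kz^k,
\end{equation}
the \emph{critical holomorphic multiplicative chaos}. This gives no information on $h_k$ when $k$ is comparable to $N$ or larger. Indeed, for $l>N$ the variance of $\Tr\bU^l$ is $N$ rather than $l$.

Here we find the asymptotic distribution of $h_k$ in all regimes of $k$ and $N$. If $\lam_1,\ldots,\lam_N$ are the eigenvalues of $\bU$, a partial fraction expansion gives
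\begin{equation}\label{eq:pf}
h_k=\sum_{j=1}^Nv_j\lam_j^k,\qquad\text{where}\quad |v_j|^2=w_j:=\prod_{l\ne j}|\lam_j-\lam_l|^{-2}=|\Lambda'(\ol{\lam_j})|^{-2}.
\end{equation}
Two random variables are therefore involved:
\begin{itemize}
\item[--] the coefficient $h_k$ itself,
\item[--] the sum $S:=\sum_jw_j$, which is the Ces\`aro limit of $|h_k|^2$ for fixed $\bU$.
\end{itemize}
Each of them models a quantity from number theory.

\subsection{Better than square-root cancellation}
Harper \cite{H20} proved that the partial sums up to $x$ of a random multiplicative function have mean modulus of order $\sqrt x(\log\log x)^{-1/4}$. In \cite{H23}, he obtained the corresponding upper bound for character sums shorter than the conductor. He conjectured that for $\sum_{n\le x}\mu(n)\chi(n)$, it persists up to any fixed power of the conductor. Wang and Xu \cite{WX} proved a version of this under the Generalized Riemann Hypothesis and the Ratios Conjecture. They also formulated its matrix analogue \cite[Conj.~1.5]{WX}: although $\E|h_k|^2=1$, one should have $\E|h_k|\to0$ when $k\to\infty$ and $k=O(N)$. Verreault and Xu \cite{VX} have just proved that $\E|h_k|\to0$ whenever $\min(N,k)\to\infty$. Their theorem leaves open the size of $h_k$ and its limit law.

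These questions have been answered for the Gaussian model \eqref{eq:HMC}, studied by Najnudel, Paquette and Simm \cite{NPS}. Soundararajan and Zaman \cite{SZ} showed that $\E|c_k|$ has order $(\log k)^{-1/4}$, and Atherfold and Najnudel \cite{AN} found the limit law of $(\log k)^{1/4}c_k$. Gorodetsky and Wong \cite{GW} independently treated random multiplicative functions. In \cite{AN}, the limit law is transferred to the coefficients of $\Lambda$ under the condition $k\sqrt{\log k}\log\log k=o(N)$, which keeps the matrix model close to the Gaussian one in $L^2$. The range of Harper's conjecture, where $k$ is at least of order $N$, is not accessible to such an approximation.

We prove a limit theorem for $h_k$ without any condition of this kind (Theorem \ref{th:main}). It yields the asymptotics, constant included, of $\E|h_k|^{2p}$ for all $0<p<1$ (Corollary \ref{cor:moments}).

\subsection{The negative second discrete moment}
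The sum $\sum|\zeta'(\rho)|^{-2}$ over the zeros of the Riemann zeta function up to a given height, studied by Gonek \cite{Gonek}, plays a central role in the distribution of the summatory function of $\mu$ (see \cite{Ng}). Hughes, Keating and O'Connell \cite{HKO} modelled such sums by their analogues for $\Lambda$ and computed the expectations. For the exponent $-2$, their formula reads $\E S=1$.

We show that this expectation is carried by rare matrices: $S$ has typical order $(\log N)^{-1/2}$, and its limit law is that of the total mass of the critical Gaussian multiplicative chaos on the circle. For other links between circular ensembles and critical chaos, see \cite{CN,LNPZ}.

\subsection{Organisation of the paper and proofs}
Section \ref{sec:main} contains the statements. The theorem is proved in Section \ref{sec:proof} and its corollaries in Section \ref{sec:cor}. The appendix gathers the quoted results and two auxiliary lemmas.

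The main observation is that the normalized mean of $|\Lambda|^{-2}$ on any circle of radius less than one is the image of $S$ under a Markov operator built from the heat flow on the unitary group. These means are thus ordered for the convex order, and it suffices to identify their limits at the two ends of the range of radii. At one end, we use the Gaussian model. At the other, we use the matrix model of Killip and Nenciu \cite{KN} and a change of measure of the kind used for critical branching random walks \cite{AS}.

To pass to a single coefficient, we use that $h_k$ is an eigenfunction of the Laplacian. An eigenfunction whose gradient has almost constant length is almost Gaussian, as shown by Meckes \cite{Meckes} (see also Fulman \cite{Fulman}). In our case this length stays random, and we use a martingale version of the same idea.

\section{Main result}\label{sec:main}

Throughout, $m:=\min(N,k)$. We denote by $Z$ a standard complex Gaussian variable ($\E|Z|^2=1$) and by $\EE$ an exponential variable with mean one, independent of $Z$.

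\begin{Th}\label{th:main}
As $m\to\infty$, we have the convergence in distribution
\[
\Big((\pi\log m)^{1/4}\,\Tr\Sym^k\bU\;,\;(\pi\log N)^{1/2}\sum_{j=1}^N\frac1{|\Lambda'(\ol{\lam_j})|^2}\Big)\longrightarrow\Big(\frac Z{\sqrt\EE}\,,\,\frac1\EE\Big).
\]
\end{Th}

\begin{rmk}
When $k\sqrt{\log k}=o(N)$, the convergence of the first coordinate also follows from \cite[Th.~1]{AN} and the coupling of Proposition \ref{prop:model}. The content of the theorem is that the same law holds for all larger $k$, while the normalization stops growing at $k=N$.
\end{rmk}

\begin{rmk}[Even moments]
The even moments do not see this transition. For example, $\E|h_k|^4=\E|c_k|^4=k+1$ for all $k$ as soon as $N\ge2$ (see \cite{Goro}).
\end{rmk}

\begin{cor}[Tails and low moments]\label{cor:moments}
Fix $x\ge0$ and $0<p<1$. As $m\to\infty$,
\[
\p\Big(|h_k|>\frac{x}{(\pi\log m)^{1/4}}\Big)\longrightarrow\frac1{1+x^2},\qquad
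\E|h_k|^{2p}\sim\frac{\pi p}{\sin\pi p}\,(\pi\log m)^{-p/2}.
\]
As $N\to\infty$, we have $\E S^p\sim\Gamma(1-p)(\pi\log N)^{-p/2}$.
\end{cor}

\begin{cor}[M\"obius sums over function fields]\label{cor:ff}
For each prime power $q$, let $Q\in\mathbb F_q[t]$ be squarefree of degree $N+1$, and let $\chi$ be uniform among the primitive odd characters modulo $Q$. If first $q\to\infty$ and then $m\to\infty$, the variable
\[
\frac{(\pi\log m)^{1/4}}{q^{k/2}}\sum_{f\text{ monic},\ \deg f=k}\mu(f)\chi(f)
\]
converges to $Z/\sqrt\EE$ in distribution, and so do its absolute moments of order in $(0,2)$.
\end{cor}

\begin{rmk}
The order of the limits matters for our proof. We make no claim for fixed $q$, nor about Harper's conjecture over the integers.
\end{rmk}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Limits are taken along an arbitrary sequence of pairs $(N,k)$ with $m\to\infty$, and $m$ is supposed large. We set $T:=\log N$ and $h_n:=0$ for $n<0$. The letter $C$ denotes absolute constants, and $o_\p(1)$ denotes variables tending to zero in probability.

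\subsection{Averages of the $|h_n|^2$ and the heat flow}
For $y>0$, define
\[
I_y:=(1-e^{-y})\sum_{n\ge0}e^{-ny}|h_n|^2=(1-e^{-y})\int_0^{2\pi}|\Lambda(e^{-y/2+\ii\theta})|^{-2}\frac{\ud\theta}{2\pi},
\]
and set $I_0:=S$. The $h_n$ are irreducible characters, so $\E I_y=1$ for $y>0$.

Multiplying the Weyl density by $w_j$ removes all the factors containing $\lam_j$. Hence, for $f\ge0$ symmetric in its last $N-1$ arguments,
\begin{equation}\label{eq:weyl}
\E\sum_jw_jf\big(\lam_j;(\lam_l)_{l\ne j}\big)=\E f(\zeta;\lam'_1,\ldots,\lam'_{N-1}).
\end{equation}
Here the $\lam'_l$ are the eigenvalues of a Haar unitary matrix of size $N-1$, and $\zeta$ is independent and uniform on the unit circle. In particular $\E S=1$. By \eqref{eq:pf}, $I_y\to S$ almost surely as $y\to0$ with $N$ fixed. By Scheff\'e's lemma, this convergence also holds in $L^1$.

We endow $U(N)$ with the bi-invariant metric given by $\Tr XY^*$ on its Lie algebra, with gradient $\nabla$ and Laplacian $\Delta$. Writing $\lam_j=e^{\ii\theta_j}$, we have $\nabla f\cdot\nabla g=\sum_j\partial_{\theta_j}f\,\partial_{\theta_j}g$ for class functions. We set $|\nabla f|^2:=\nabla f\cdot\nabla\ol f$. By the classical formula for the Casimir operator, the Schur function of a partition $\nu$ satisfies
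\begin{equation}\label{eq:casimir}
\Delta s_\nu=-\sum_i\nu_i(\nu_i+N+1-2i)\,s_\nu.
\end{equation}
In particular, $\Delta h_n=-\kappa_nh_n$ with $\kappa_n:=n(n+N-1)$.

Let $H:=1/\Lambda$ and $u_j(z):=z\lam_j/(1-z\lam_j)$. Then $\partial_{\theta_j}H=\ii u_jH$ and $\sum_ju_j=zH'/H$. Moreover,
\[
u_j(z)\ol{u_j(z')}=\frac{z\ol{z'}}{1-z\ol{z'}}\big(1+u_j(z)+\ol{u_j(z')}\big).
\]
Multiplying by $H(z)\ol{H(z')}$, summing over $j$ and extracting coefficients, we get
\begin{equation}\label{eq:grad}
\nabla h_n\cdot\nabla\ol{h_{n'}}=\sum_{i\ge1}(N+n+n'-2i)\,h_{n-i}\ol{h_{n'-i}}.
\end{equation}
It follows that
\begin{equation}\label{eq:lap}
\Delta|h_n|^2=-2\kappa_n|h_n|^2+2\sum_{j<n}(N+2j)|h_j|^2.
\end{equation}

\begin{lem}\label{lem:Q}
There are Markov operators $(Q_y)_{y\ge0}$ on $U(N)$, preserving the Haar measure, such that
\begin{itemize}
\item[(i)] $Q_yI_{y'}=I_{y+y'}$ for all $y,y'\ge0$,
\item[(ii)] $Q_y|h_k|^2\le e^{-ky}|h_k|^2+I_y$,
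\item[(iii)] $\E(Q_yF-F)^2\le\frac yN\,\E|\nabla F|^2$ for any real Lipschitz function $F$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi(x):=\sqrt{x/2+(N-1)^2/4}-(N-1)/2$ and $Q_y:=\exp(-y\varphi(-\Delta))$. For $y>0$, the function $e^{-y\varphi}$ is the Laplace transform of an inverse Gaussian law. So $Q_y$ is a mixture of the heat operators $e^{t\Delta}$, hence is Markov and preserves the Haar measure.

Set $e_n:=|h_n|^2-|h_{n-1}|^2$. As $N+2j=\kappa_{j+1}-\kappa_j$, formula \eqref{eq:lap} gives $\Delta e_n=-2\kappa_ne_n$. Since $\varphi(2\kappa_n)=n$, we have $Q_ye_n=e^{-ny}e_n$. For $y'>0$, the series $I_{y'}=\sum_ne^{-ny'}e_n$ converges uniformly, which proves (i). The case $y'=0$ follows from the convergence in $L^1$. For (ii), we write
\[
Q_y|h_k|^2=\sum_{n\le k}e^{-ny}e_n=e^{-ky}|h_k|^2+(1-e^{-y})\sum_{n<k}e^{-ny}|h_n|^2.
\]
Finally, (iii) follows from the spectral theorem and $(1-e^{-y\varphi(x)})^2\le y\varphi(x)\le yx/N$.
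\end{proof}

By (i) and Jensen's inequality, for any concave $\phi:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:order}
y\longmapsto\E\phi(I_y)\quad\text{is nondecreasing on }[0,\infty).
\end{equation}

\subsection{Coupling with the Gaussian model}
Proposition \ref{prop:model} constructs the spectra of the matrices $\bU$, for all $N$, on one probability space, together with a copy of $(c_n)$ such that $\E|h_n-c_n|^2\le2n/N$. We work on this space. Let $J_y$ be defined as $I_y$, with $c_n$ in place of $h_n$. The triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq:IJ}
\E\big(\sqrt{I_y}-\sqrt{J_y}\big)^2\le\frac2{Ny}.
\end{equation}
By Proposition \ref{prop:gauss}, $\sqrt{\pi\log(1/y)}\,J_y$ converges in probability, as $y\to0$, to a variable $M$ distributed as $1/\EE$.

The proof has three parts.
\begin{itemize}
\item[\bf a)] We bound the low moments of $h_k$ and $S$, which gives tightness.
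\item[\bf b)] We prove that $I_y$, suitably normalized, converges to $M$ however fast $y$ tends to zero.
\item[\bf c)] We prove that $(\pi\log m)^{1/4}h_k$ is asymptotically Gaussian with conditional variance $M$.
\end{itemize}

\subsection{Proof of a): tightness}

\begin{lem}\label{lem:tight}
For $1/2\le p<1$, there is a constant $C_p$ such that $\E|h_k|^{2p}\le C_p(\log m)^{-p/2}$ and $\E S^p\le C_p(\log N)^{-p/2}$.
\end{lem}

\begin{proof}
Let $K$ be an integer with $2\le K\le\sqrt N$. By \eqref{eq:IJ} and Proposition \ref{prop:gauss},
\[
\E I_{1/K}^p\le2\,\E J_{1/K}^p+(4K/N)^p\le C_p(\log K)^{-p/2}.
\]
The bound on $S$ follows from \eqref{eq:order}, with $K=\lfloor\sqrt N\rfloor$. Next, Jensen's inequality and Lemma \ref{lem:Q}(ii) give
\[
\E|h_k|^{2p}\le\E\big(Q_{1/K}|h_k|^2\big)^p\le e^{-pk/K}\,\E|h_k|^{2p}+\E I_{1/K}^p.
\]
We conclude by taking $K=\lfloor\sqrt m\rfloor$, for which $e^{-pk/K}\le e^{-1/2}$.
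\end{proof}

\subsection{Proof of b): convergence of the averages}

\begin{propo}\label{prop:mass}
As $N\to\infty$ and $y\to0$, with $y\ge0$ and no relation between $N$ and $y$,
\[
\sqrt{\pi\log\min(N,1/y)}\;I_y\longrightarrow M\qquad\text{and}\qquad\sqrt{\log N}\,\max_jw_j\longrightarrow0
\]
in probability.
\end{propo}

We first show that the small terms of $S$ are almost unaffected by $Q_y$. Set
\[
\delta:=T^{-7},\qquad y_0:=T/N,\qquad S^\flat:=\sum_j\min(w_j,\delta).
\]

\begin{lem}\label{lem:flat}
For $0\le y\le y_0$, we have $\E(S^\flat-I_y)_+\le C/T$.
\end{lem}

\begin{proof}
Let $r:=1-1/(NT)$ and
\[
\hat w_j:=\prod_{l\ne j}\frac r{|1-r\lam_j\ol{\lam_l}|^2},\qquad F:=\sum_j\min(\hat w_j,\delta).
\]
For $|u|=1$, we have
\begin{equation}\label{eq:r}
|1-ru|^2=(1-r)^2+r|1-u|^2,
\end{equation}
so that $\hat w_j\le w_j$. The functions $\log|1-u|$ and $\log|1-ru|$ have mean zero on the circle. Thus, by \eqref{eq:weyl} and Jensen's inequality,
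\[
\E\sum_j\hat w_j=\E\prod_{l=1}^{N-1}\frac{r|1-\zeta\ol{\lam'_l}|^2}{|1-r\zeta\ol{\lam'_l}|^2}\ge r^{N-1}\ge1-\frac1T.
\]
Therefore $F\le S^\flat\le S$ and $\E(S^\flat-F)\le\E\sum_j(w_j-\hat w_j)\le1/T$.

Let us bound the gradient of the Lipschitz function $F$. Set $\Sigma:=\max_j\sum_l|1-r\lam_j\ol{\lam_l}|^{-1}$. Each row and each column of the matrix $(\partial_{\theta_l}\log\hat w_j)_{j,l}$ has $\ell^1$ norm at most $4\Sigma$, so its operator norm is at most $4\Sigma$. Hence, almost everywhere,
\[
|\nabla F|^2\le16\,\Sigma^2\sum_j\min(\hat w_j,\delta)^2\le16\,\Sigma^2\delta F.
\]
Cut the circle into $N$ equal arcs. By Hadamard's inequality, the $d$-point correlation function of the eigenvalues, with respect to the uniform probability, is at most $N^d$. So the probability that some arc contains more than $T$ eigenvalues is at most $N/\lceil T\rceil!\le CN^{-10}$. Outside this event, \eqref{eq:r} gives
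\[
\Sigma\le CT\Big(NT+\sum_{i=1}^N\frac Ni\Big)\le CNT^2.
\]
In all cases, $\Sigma\le N^2T$ and $F\le N$. Since $\E F\le1$, we get $\E|\nabla F|^2\le CN^2T^{-3}$.

Lemma \ref{lem:Q}(iii) now gives $\E|Q_yF-F|\le C/T$. As $Q_yF\le Q_yS=I_y$, we have $S^\flat-I_y\le(S^\flat-F)+(F-Q_yF)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
By passing to subsequences, we can treat the cases $y\ge y_0$ and $y\le y_0$ separately. In the first one, the bound in \eqref{eq:IJ} is at most $2/T=o(T^{-1/2})$, so the convergence of $I_y$ follows from that of $J_y$. In particular, with $a_N:=\sqrt{\pi T}$, we have $a_NI_{y_0}\to M$ in probability.

Let us show that
\begin{equation}\label{eq:flat}
a_NS^\flat\longrightarrow M\quad\text{in probability}.
\end{equation}
Fix $L,\eps>0$ and set $\tau:=e^{-\eps\sqrt T}/N$. The variable $G_N:=\one_{a_NI_{y_0}\le L}$ is a function of the eigenvalues, and it converges in probability to $G:=\one_{M\le L}$. The weights $\rho_j$ of Proposition \ref{prop:model} are independent of the eigenvalues, and each has a density bounded by $N$. Hence
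\[
\E\big[\rho_j^{-1}\one_{\rho_j\ge\tau}\big]\le N+N\int_\tau^{1/N}\frac{\ud x}x=N(1+\eps\sqrt T).
\]
With $R_{N-1}$ and $\Xi$ as in Lemma \ref{lem:walk}, we deduce that
\[
(1+\eps\sqrt T)\,\E[G_NS^\flat]\ge\frac1N\,\E\Big[G_N\sum_j\frac{w_j}{\rho_j}\one_{\rho_j\ge\tau,\,w_j\le\delta}\Big]=\E\Big[\frac{G_N\,\Xi}{NR_{N-1}}\Big].
\]
By that lemma, $0\le\Xi\le1$ and $NR_{N-1}$ converges almost surely to a standard exponential variable $\EE'$. For each $L'>0$, the variable $G_N\min(L',1/(NR_{N-1}))$ thus converges in $L^1$ to $G\min(L',1/\EE')$, to which \eqref{eq:Xi} applies. Letting $N\to\infty$ and then $L'\to\infty$, we obtain
\[
\liminf\E[G_Na_NS^\flat]\ge\frac{\sqrt\pi\operatorname{erf}(\eps/2)}\eps\,\E[G/\EE'].
\]
The prefactor tends to one as $\eps\to0$.

Among the events of probability $\p(M\le L)$, the integral of $1/\EE'$ is smallest on $\{1/\EE'\le L\}$. As $1/\EE'$ and $M$ have the same law, this gives
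\[
\E[G/\EE']\ge\E[GM]=\lim\E[G_Na_NI_{y_0}].
\]
So $\limsup\E[G_Na_N(I_{y_0}-S^\flat)]\le0$. Together with Lemma \ref{lem:flat}, this implies that $\E[G_Na_N|I_{y_0}-S^\flat|]\to0$. Since $L$ is arbitrary, \eqref{eq:flat} is proved.

Now let $0\le y\le y_0$, so that $\log\min(N,1/y)\sim T$. Let $\phi(x):=x/(1+x)$. By Lemma \ref{lem:flat} and \eqref{eq:flat},
\[
\E\big(\phi(M)-\phi(a_NI_y)\big)_+\longrightarrow0.
\]
By \eqref{eq:order}, we also have $\E\phi(a_NI_y)\le\E\phi(a_NI_{y_0})\to\E\phi(M)$. These two facts imply that $\phi(a_NI_y)\to\phi(M)$ in $L^1$, hence that $a_NI_y\to M$ in probability.

The case $y=0$ and \eqref{eq:flat} give $a_N(S-S^\flat)\to0$ in probability. The last assertion follows, because $\max_jw_j\le\delta+S-S^\flat$.
\end{proof}

\subsection{Proof of c): conditional normality}
Set $a:=\sqrt{\pi\log m}$, $M_N:=\sqrt{\pi T}\,S$, $\kappa:=\kappa_k$ and
\[
V:=\frac{|\nabla h_k|^2}\kappa,\qquad Y:=\frac{\nabla h_k\cdot\nabla h_k}\kappa,\qquad A:=\frac1k\sum_{n=0}^{2k}|h_n|^2.
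\]
By \eqref{eq:grad}, $V=\kappa^{-1}\sum_{j<k}(N+2j)|h_j|^2$. Hence $|Y|\le V\le2A\le CI_{1/k}$, and $aA$ is tight by Proposition \ref{prop:mass}.

\subsubsection{Limit of $aV$}
We use a Tauberian argument, as in \cite{NPS}. Let $\nu:=\frac ak\sum_{j\ge0}|h_j|^2\delta_{j/k}$. For each integer $x\ge1$, Proposition \ref{prop:mass} gives
\[
\int e^{-xu}\ud\nu(u)=\frac{aI_{x/k}}{k(1-e^{-x/k})}\longrightarrow\frac Mx
\]
in probability. Every subsequence has a further subsequence along which this holds almost surely for all $x$. The image of $e^{-u}\ud\nu(u)$ under $u\mapsto e^{-u}$ then converges, in moments and thus weakly, to $M$ times the Lebesgue measure on $[0,1]$. So $\nu([0,1))$ and $\int_{[0,1)}2u\,\ud\nu$ both tend to $M$ in probability. Since
\[
aV=\frac{N\nu([0,1))+k\int_{[0,1)}2u\,\ud\nu}{N+k-1}
\]
and $M_N\to M$, we obtain
\begin{equation}\label{eq:V}
aV=M_N+o_\p(1).
\end{equation}

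\subsubsection{The stationary diffusion}
Let $(\bU_t)_{t\ge0}$ be the diffusion on $U(N)$ with generator $\Delta/\kappa$ and Haar-distributed initial value. Its semigroup is $P_t:=e^{t\Delta/\kappa}$. Statements such as \eqref{eq:V}, which involve only the law of $\bU$, hold for each $\bU_t$.

\begin{lem}\label{lem:dyn}
For fixed $L\ge0$, the variable $\sup_{t\le L}aA(\bU_t)$ is tight and $M_N(\bU_L)=M_N(\bU_0)+o_\p(1)$.
\end{lem}

\begin{proof}
By \eqref{eq:lap}, $\Delta A\le4k(N+4k)A\le16\kappa A$. So $e^{-16t}A(\bU_t)$ is a nonnegative supermartingale. The first claim follows from the maximal inequality, applied conditionally on $\bU_0$, and the tightness of $aA(\bU_0)$.

The variable $M$ is a function of $(c_n)$. Given $\eps>0$, there are thus an integer $d$ and a Lipschitz function $g$ such that $\p(|M-g(c_1,\ldots,c_d)|>\eps)\le\eps$. Since $M_N\to M$ and $h_j\to c_j$ in probability,
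\[
\limsup\p\big(|M_N-g(h_1,\ldots,h_d)|>2\eps\big)\le\eps.
\]
This only involves the law of $\bU$. The second claim follows, because for fixed $j$,
\[
\E|h_j(\bU_L)-h_j(\bU_0)|^2=2(1-e^{-L\kappa_j/\kappa})\le2Lj/k\longrightarrow0.\qedhere
\]
\end{proof}

We shall twice use the following consequence of Fubini's theorem and bounded convergence:
\begin{equation}\label{eq:int}
\text{if $\sup_{t\le L}|f_t|$ is tight and $f_t=o_\p(1)$ for each $t$, then }\int_0^L|f_t|\,\ud t=o_\p(1).
\end{equation}

\subsubsection{Limit of $aY$}

\begin{lem}\label{lem:Y}
We have $aY=o_\p(1)$.
\end{lem}

\begin{proof}
By the Pieri and Jacobi--Trudi formulas,
\[
h_k^2=\sum_{j=0}^ks_{(k+j,k-j)},\qquad s_{(k+j,k-j)}=h_{k+j}h_{k-j}-h_{k+j+1}h_{k-j-1}.
\]
By \eqref{eq:casimir}, $s_{(k+j,k-j)}$ is an eigenfunction of $\Delta/\kappa$ with eigenvalue $-2(1+x_j)$, where $x_j:=(j^2+j-k)/\kappa\in[-1/2,1]$. As $Y=\Delta(h_k^2)/(2\kappa)+h_k^2$, we get
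\[
P_tY=\sum_{j=0}^kg_t(x_j)\,s_{(k+j,k-j)},\qquad g_t(x):=-xe^{-2t(1+x)}.
\]
Set $x_{-1}:=0$. Then $|x_j-x_{j-1}|\le2k/\kappa$ for $0\le j\le k$, and $|g_t'|\le Ce^{-t/2}$ on $[-1/2,1]$. A summation by parts gives
\begin{equation}\label{eq:PY}
P_tY=\sum_{j=0}^k\gamma_j(t)\,h_{k+j}h_{k-j},\qquad|\gamma_j(t)|\le C\frac k\kappa e^{-t/2},
\end{equation}
with deterministic coefficients $\gamma_j(t)$. As $k^2\le\kappa$, it follows that $|P_tY|\le Ce^{-t/2}A$.

Let us now bound the gradient of $P_tY$. Let $\bH:=(h_{n-i})_{0\le i,n\le2k}$ and $\Theta:=\|\bH\|_{\mathrm{op}}^2/(N+k)^2$. For $d=(d_n)_{0\le n\le2k}$, set $d':=(nd_n)_n$. By \eqref{eq:grad},
\begin{align*}
\Big|\sum_nd_n\nabla h_n\Big|^2&=\sum_{i=1}^{2k}\Big((N-2i)|(\bH d)_i|^2+2\real\big((\bH d')_i\ol{(\bH d)_i}\big)\Big)\\
&\le(N+4k)\|\bH\|_{\mathrm{op}}^2\|d\|^2.
\end{align*}
By \eqref{eq:PY}, at each point of $U(N)$, $\nabla P_tY$ has this form with $\|d\|^2\le Ck^3A/\kappa^2$. Since $k(N+k)\le2\kappa$, we obtain
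\[
\kappa^{-1}|\nabla P_tY|^2\le C\,\Theta A.
\]
By Lemma \ref{lem:toeplitz}, $\Theta\le3A$ and $\Theta\le C\max_jw_j$. The latter bound and Proposition \ref{prop:mass} give $a\Theta=o_\p(1)$.

Fix $L$ and consider the martingale $(aP_{L-t}Y(\bU_t))_{0\le t\le L}$. The brackets of its real and imaginary parts are at most $C\int_0^La^2(\Theta A)(\bU_t)\,\ud t$, which is $o_\p(1)$ by Lemma \ref{lem:dyn} and \eqref{eq:int}. Its total increment is therefore $o_\p(1)$, so that
\[
a|Y(\bU_L)|\le Ce^{-L/2}aA(\bU_0)+o_\p(1).
\]
The law of the left-hand side does not depend on $L$, and $aA$ is tight. We conclude by letting $L\to\infty$.
\end{proof}

\subsubsection{Conclusion}
Fix $\xi\in\C$ and $L>0$, and set $X:=\sqrt a\,\real(\ol\xi h_k)$. As $\Delta X=-\kappa X$, the process $\mathcal X_t:=e^tX(\bU_t)-X(\bU_0)$ is a continuous martingale. Its bracket at time $L$ is
\begin{align*}
\frac2\kappa\int_0^Le^{2t}|\nabla X|^2(\bU_t)\,\ud t&=\int_0^Le^{2t}a\big(|\xi|^2V+\real(\ol\xi^2Y)\big)(\bU_t)\,\ud t\\
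&=\frac{|\xi|^2}2(e^{2L}-1)M_N(\bU_0)+o_\p(1),
\end{align*}
by \eqref{eq:V}, Lemmas \ref{lem:dyn} and \ref{lem:Y}, and \eqref{eq:int}. By the Dambis--Dubins--Schwarz theorem, $\mathcal X_L$ is the value at this bracket of a Brownian motion independent of $\bU_0$. Using the continuity of Brownian paths and Lemma \ref{lem:dyn} again, we get the convergence in distribution
\[
\big(e^{-L}\mathcal X_L,\;M_N(\bU_L)\big)\longrightarrow\Big(\sqrt{1-e^{-2L}}\,\frac{\real(\ol\xi Z)}{\sqrt\EE},\;\frac1\EE\Big).
\]
Now $X(\bU_L)=e^{-L}\mathcal X_L+e^{-L}X(\bU_0)$, and $X$ is tight by Lemma \ref{lem:tight}. Letting $L\to\infty$, we find that $(X,M_N)$ converges in distribution to $(\real(\ol\xi Z)/\sqrt\EE,1/\EE)$. As $\xi$ is arbitrary, Theorem \ref{th:main} follows. \qed

\section{Proofs of Corollaries \ref{cor:moments} and \ref{cor:ff}}\label{sec:cor}

The variables $|Z|^2$ and $\EE$ are independent standard exponential variables. Hence
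\[
\p(|Z|^2/\EE>x^2)=\frac1{1+x^2},\qquad\E\EE^{-p}=\Gamma(1-p),\qquad\E(|Z|^2/\EE)^p=\frac{\pi p}{\sin\pi p}.
\]
Lemma \ref{lem:tight}, applied with an exponent larger than $p$, shows that $(\log m)^{p/2}|h_k|^{2p}$ and $(\log N)^{p/2}S^p$ are uniformly integrable. So Corollary \ref{cor:moments} follows from the theorem.

For $\chi$ as in Corollary \ref{cor:ff}, Weil's theorem gives $L(u,\chi)=\det(\bI-\sqrt q\,u\,\bU_\chi)$ for some $\bU_\chi\in U(N)$. The M\"obius sum is the coefficient of $u^k$ in $1/L(u,\chi)$, that is $q^{k/2}h_k(\bU_\chi)$. Katz \cite{Katz} proved that for fixed $N$, the conjugacy classes of the $\bU_\chi$ become equidistributed for the Haar measure as $q\to\infty$. Since $h_k$ is a continuous class function, Corollary \ref{cor:ff} follows from Theorem \ref{th:main} and Corollary \ref{cor:moments}. \qed

\appendix
\section{}

\subsection{The Killip--Nenciu model}
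We refer to \cite{Simon} for orthogonal polynomials on the unit circle. Let $\eta,\alpha_0,\alpha_1,\ldots$ be independent rotation invariant complex variables, with $|\eta|=1$ and $\p(|\alpha_i|^2>x)=(1-x)^{i+1}$ for $0\le x\le1$. Define $\Phi_0=\Phi_0^*=1$ and
\[
\Phi_{i+1}=z\Phi_i-\ol{\alpha_i}\Phi_i^*,\qquad\Phi_{i+1}^*=\Phi_i^*-\alpha_iz\Phi_i.
\]
The function $B_i:=z\Phi_i/\Phi_i^*$ is a Blaschke product of degree $i+1$, and
\begin{equation}\label{eq:rec}
\Phi_{i+1}^*=\Phi_i^*(1-\alpha_iB_i),\qquad B_{i+1}=z\,\frac{B_i-\ol{\alpha_i}}{1-\alpha_iB_i}.
\end{equation}
In this subsection, $n:=N-1$ and $\Lambda:=\Phi_n^*(1-\eta B_n)$.

Part (i) below is a form of the theorem of Killip and Nenciu. The Gaussian model was realized on this probability space by Chhaibi and Najnudel \cite{CN}, and (ii) is the analogue for $1/\Lambda$ of a coupling from \cite{NPS}.

\begin{propo}\label{prop:model}
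\begin{itemize}
\item[(i)] We have $\Lambda(z)=\prod_j(1-z\lam_j)$, where the $\lam_j$ are distributed as the eigenvalues of $\bU$. The vector of weights $\rho_j:=1/|B_n'(\ol{\lam_j})|$ is independent of $(\lam_j)$ and uniform on the simplex.
\item[(ii)] There are functions $c_j$ of $(\alpha_i)_{i\ge0}$, jointly distributed as in \eqref{eq:HMC}, such that $\E|h_j-c_j|^2\le2j/N$ for all $j\ge0$ and $N\ge2$.
\end{itemize}
\end{propo}

\begin{proof}
By \eqref{eq:rec}, the function $\eta B_n(z)/z$ has Schur parameters $(-\eta\ol{\alpha_{n-1}},\ldots,-\eta\ol{\alpha_0},\eta)$. By Geronimus' theorem \cite[Sect.~3.1]{Simon}, these are the Verblunsky coefficients of the probability measure $\sigma$ defined by
\[
\int\frac{\ud\sigma(\zeta)}{1-z\ol\zeta}=\frac1{1-\eta B_n(z)}=\frac{\Phi_n^*(z)}{\Lambda(z)}.
\]
Killip and Nenciu \cite{KN} proved that the measure with such coefficients is distributed as the spectral measure of a Haar unitary matrix at the first basis vector. The weights of that measure are uniform on the simplex and independent of its atoms. Comparing poles and residues gives (i).

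By Cramer's rule, the same identity shows that $\Phi_n^*$ is distributed as $\det(\bI-z\bU')$, where $\bU'$ is an $n\times n$ principal submatrix of $\bU$ (see also \cite{KK}). Let $c_{j,n}$ be the coefficient of $z^j$ in $1/\Phi_n^*$. It is distributed as $\Tr\Sym^j\bU'$, which is the trace of a compression of $\Sym^j\bU$. Schur's orthogonality relations give
\[
\E|c_{j,n}|^2=\frac{\dim\Sym^j\C^n}{\dim\Sym^j\C^{n+1}}=\frac n{n+j}.
\]
By \eqref{eq:rec} and rotation invariance, $(c_{j,n})_n$ is a martingale and $\E[h_j\,|\,(\alpha_i)_{i\ge0}]=c_{j,n}$. Let $c_j$ be the $L^2$ limit of this martingale. Then
\[
\E|h_j-c_j|^2=\E|h_j-c_{j,n}|^2+\E|c_j-c_{j,n}|^2=\frac{2j}{n+j}\le\frac{2j}N.
\]
Letting $N\to\infty$, the theorem of \cite{DS} identifies the law of $(c_j)$.
\end{proof}

\begin{lem}\label{lem:walk}
Let $R_i:=\prod_{l<i}(1-|\alpha_l|^2)$. Then $NR_{N-1}$ converges almost surely to a standard exponential variable $\EE'$. Fix $\eps>0$, let $\tau:=e^{-\eps\sqrt T}/N$, $\delta:=T^{-7}$, and
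\[
\Xi:=R_{N-1}\sum_j\frac{w_j}{\rho_j}\one_{\rho_j\ge\tau,\,w_j\le\delta}.
\]
Then $0\le\Xi\le1$, and for any bounded measurable function $G$ of $(\alpha_i)_{i\ge0}$,
\begin{equation}\label{eq:Xi}
\E[G\,\Xi]\longrightarrow\operatorname{erf}(\eps/2)\,\E G\qquad\text{as }N\to\infty.
\end{equation}
\end{lem}

\begin{proof}
We have $-\log R_n=\sum_{l=1}^nE_l/l$, with independent standard exponential variables $E_l$. The series $\sum(E_l-1)/l$ converges almost surely, so $NR_n$ does too. Moreover, $-\log R_n$ is distributed as $\max(E_1,\ldots,E_n)$, which identifies the limit law.

On the unit circle, set $D_i:=R_i|\Phi_i^*|^{-2}$ and $K_n:=\sum_{i=0}^n1/D_i$. By \eqref{eq:rec}, differentiating the argument of $B_{i+1}$ for the second identity,
\[
\frac{D_{i+1}}{D_i}=\frac{1-|\alpha_i|^2}{|1-\alpha_iB_i|^2},\qquad|B_{i+1}'|=1+\frac{D_{i+1}}{D_i}|B_i'|.
\]
Hence $|B_n'|=D_nK_n$. At a zero $\zeta_j=\ol{\lam_j}$ of $\Lambda$, we have $|\Lambda'|=|\Phi_n^*||B_n'|$. So, at that point,
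\[
\rho_j=\frac1{D_nK_n},\qquad w_j=\frac1{R_nD_nK_n^2},\qquad\frac{R_nw_j}{\rho_j}=\frac1{K_n}.
\]
The function $1/D_i$ is the squared modulus of the $i$-th orthonormal polynomial. The numbers $1/K_n(\zeta_j)$ are thus the weights of the Szeg\H o quadrature, and they sum to one \cite[Sect.~2.2]{Simon}. This proves that $\Xi\le1$. By approximation in $L^1$, it then suffices to prove \eqref{eq:Xi} when $G$ depends only on $\alpha_0,\ldots,\alpha_{\ell-1}$, for a fixed $\ell$.

The $\zeta_j$ are the preimages under $B_n$ of the uniform point $\ol\eta$. By a change of variables, the mean over $\eta$ of $\sum_jf(\zeta_j)/K_n(\zeta_j)$ is $\int fD_n\,\ud\zeta$, where $\ud\zeta$ is the uniform probability on the circle. Taking $f=1$ shows that each $D_i$ has integral one. For $|\zeta|=1$, let $\p_\zeta$ be the probability with density $D_i(\zeta)$ on $\sigma(\alpha_0,\ldots,\alpha_{i-1})$ for each $i$. For $n\ge\ell$, we get
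\[
\E[G\,\Xi]=\int\mathbb E_\zeta\big[G\,\one_{\Omega_\zeta}\big]\ud\zeta,\qquad\Omega_\zeta:=\big\{D_nK_n\le1/\tau,\ R_nD_nK_n^2\ge1/\delta\big\},
\]
all functions being evaluated at $\zeta$.

Fix $\zeta$. Under $\p$, the sequence $(\alpha_iB_i(\zeta))_i$ has the same law as $(\alpha_i)_i$. So under $\p_\zeta$, its terms are still independent, and so are the variables $X_i:=\log(D_{i+1}/D_i)$. The law of $(|\alpha_i|)_i$ is unchanged, because the Poisson kernel has mean one. Expanding $(1-\alpha_i)^{-1-s}$ in a power series and using Gauss's summation formula, we find for $|s|<1$ that
\[
\mathbb E_\zeta e^{sX_i}=\E\Big(\frac{1-|\alpha_i|^2}{|1-\alpha_i|^2}\Big)^{1+s}=\frac{\Gamma(i+2+s)\Gamma(i+1-s)}{\Gamma(i+2)\Gamma(i+1)}.
\]
Thus $X_i$ has mean $1/(i+1)$, variance $2/(i+1)+O((i+1)^{-2})$ and fourth central moment $O((i+1)^{-2})$. Let $W_i:=\log(D_i/(i+1))$. By the invariance principle for independent summands, $(T^{-1/2}W_{\lfloor N^t\rfloor-1})_{0\le t\le1}$ converges under $\p_\zeta$ to $\sqrt2\,\beta$, where $\beta$ is a standard Brownian motion. The first $\ell$ steps are negligible, so this convergence holds jointly with $G$, with $\beta$ independent of $G$.

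Since $K_n=\sum_{i\le n}e^{-W_i}/(i+1)$, we have
\[
T^{-1/2}\Big(\log K_n+\min_{i\le n}W_i\Big)\longrightarrow0\quad\text{in $\p_\zeta$-probability}.
\]
Indeed, the upper bound follows from $\sum_{i\le n}1/(i+1)\le1+T$. For the lower bound, keep only the indices in $[i_0/2,i_0]$, where $i_0$ attains the minimum, and use the continuity of the limit process. As $\log(NR_n)$ is tight, we conclude that
\[
\frac1{\sqrt T}\Big(\log\frac{D_nK_n}N,\ \log(R_nD_nK_n^2)\Big)\longrightarrow\sqrt2\,\big(\beta_1-\min\beta,\ \beta_1-2\min\beta\big)
\]
in distribution. The second coordinate is almost surely positive, whereas $\log(1/\delta)=o(\sqrt T)$. The first one is distributed as $\sqrt2|\beta_1|$. Hence
\[
\mathbb E_\zeta[G\one_{\Omega_\zeta}]\longrightarrow\p(\sqrt2|\beta_1|\le\eps)\,\mathbb E_\zeta G=\operatorname{erf}(\eps/2)\,\E[G\,D_\ell(\zeta)].
\]
Integrating over $\zeta$ gives \eqref{eq:Xi}, by bounded convergence.
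\end{proof}

\subsection{The critical Gaussian chaos}
Let $J_y:=(1-e^{-y})\sum_{j\ge0}e^{-jy}|c_j|^2$, with $(c_j)$ as in \eqref{eq:HMC}. We use two known facts.

\begin{propo}\label{prop:gauss}
\begin{itemize}
\item[(i)] As $y\to0$, $\sqrt{\pi\log(1/y)}\,J_y$ converges in probability to a variable $M$ such that $1/M$ is a standard exponential variable.
\item[(ii)] For $1/2\le p<1$ and all integers $K\ge2$, $\E J_{1/K}^p\le C_p(\log K)^{-p/2}$.
\end{itemize}
\end{propo}

\begin{proof}
By Parseval's identity with $r^2=e^{-y}$, (i) is the convergence of the total mass of the critical chaos in the Seneta--Heyde normalization. It is stated in this form in \cite[Prop.~1 and Th.~1]{AN}. The convergence comes from Junnila and Saksman \cite{JS}. The law comes from Remy's proof of the Fyodorov--Bouchaud formula \cite{Remy}, together with \cite{APS,Powell}.

For (ii), let $F_K(z):=\exp\sum_{l\le K}\mathcal N_lz^l/\sqrt l$. Soundararajan and Zaman \cite[Prop.~3.2]{SZ} proved that
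\[
\E\Big(\frac1K\int_0^{2\pi}|F_K(e^{\ii\theta})|^2\ud\theta\Big)^p\le C\big(1+(1-p)\sqrt{\log K}\big)^{-p}.
\]
With $r^2=e^{-1/K}$, we have
\begin{align*}
\E[J_{1/K}\,|\,\mathcal N_1,\ldots,\mathcal N_K]&=(1-r^2)\,e^{\sum_{l>K}r^{2l}/l}\int_0^{2\pi}|F_K(re^{\ii\theta})|^2\frac{\ud\theta}{2\pi}\\
&\le\frac CK\int_0^{2\pi}|F_K(e^{\ii\theta})|^2\ud\theta.
\end{align*}
The conditional Jensen inequality concludes the proof.
\end{proof}

\subsection{A bound for a Toeplitz matrix}

\begin{lem}\label{lem:toeplitz}
Suppose that $N\ge2$ and that the $\lam_j$ are distinct. The matrix $\bH=(h_{n-i})_{0\le i,n\le2k}$ satisfies
\[
\|\bH\|_{\mathrm{op}}^2\le3k\sum_{n=0}^{2k}|h_n|^2\qquad\text{and}\qquad\|\bH\|_{\mathrm{op}}^2\le C(N+k)^2\max_jw_j.
\]
\end{lem}

\begin{proof}
The first bound follows from $\|\bH\|_{\mathrm{op}}\le\sum_{n\le2k}|h_n|$.

For the second one, let $z=re^{\ii\theta}$ with $0<r<1$. Label the zeros $\zeta_j=\ol{\lam_j}$ of $\Lambda$ so that $e^{\ii\theta}$ lies on the closed arc between the consecutive zeros $\zeta_1$ and $\zeta_2$. The function $\theta\mapsto\sum_{l\ge3}\log|e^{\ii\theta}-\zeta_l|$ is concave on this arc, so it is minimal at an endpoint. With \eqref{eq:r}, this gives
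\[
\prod_{l\ge3}|z-\zeta_l|^{-1}\le r^{-N/2}\,|\zeta_1-\zeta_2|\,\max_j\sqrt{w_j}.
\]
By the triangle inequality, $|\zeta_1-\zeta_2|\le\frac2{1-r}|z-\zeta_1||z-\zeta_2|$. Therefore
\[
\sup_{|z|=r}\frac1{|\Lambda(z)|}\le\frac{2r^{-N/2}}{1-r}\max_j\sqrt{w_j}.
\]
This supremum bounds the norm of the Toeplitz matrix $(r^{n-i}h_{n-i})_{i,n}$. That matrix is conjugate to $\bH$ by a diagonal matrix with condition number $r^{-2k}$. It remains to choose $r=1-1/(N+k)$.
\end{proof}

\end{document}
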